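\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\SF}{{}_2S\!F_1}
\newcommand{\SP}{S\!P}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Selberg integrals and super hypergeometric functions]{Selberg integrals and super hypergeometric functions: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Desrosiers and Liu characterized the Gauss series in super Jack polynomials as the only normalized, supersymmetric, analytic solution of a system of $n+m$ partial differential equations. We give a short proof of their theorem. Uniqueness is read off from one leading monomial. Existence follows by interpolation from a Selberg-type integral, which we evaluate with one integration by parts and two commutators. The proof also shows that the symmetry and cancellation hypotheses are superfluous, and that the series converges in the whole unit polydisc.
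\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction}

\subsection{Kaneko's integral and its deformation}

Let $N\geq1$, $\Re\lambda>0$ and $\Re\lambda_1,\Re\lambda_2>-1$. The Selberg density on $[0,1]^N$ is
\[
D(x)=\prod_{k=1}^N x_k^{\lambda_1}(1-x_k)^{\lambda_2}\prod_{k<l}|x_k-x_l|^{2\lambda}.
\]
For $t\in\C^n$ and $s\in(\C\setminus[1,\infty))^m$, put
\begin{equation}\label{integral}
S_N(t;s)=\int_{[0,1]^N}\prod_{k=1}^N\frac{\prod_{i=1}^n(1-x_kt_i)}{\prod_{j=1}^m(1-x_ks_j)^{\lambda}}\;D(x)\,d^Nx .
\end{equation}
Up to the Selberg constant $S_N(0;0)$, this is an average of ratios of characteristic polynomials in the Jacobi $\beta$-ensemble, with $\beta=2\lambda$.

For $m=0$, Kaneko \cite{kaneko} extended work of Aomoto \cite{aomoto} by finding a holonomic system for the integral. He and Yan \cite{yan} independently proved that its only normalized symmetric analytic solution is a Gauss series in Jack polynomials. The zonal case is due to Muirhead \cite{muirhead}. Desrosiers and Liu \cite{dl} extended these results to all $m$. The solution is then the series $\SF$ of Desrosiers and Halln\"as \cite{dh}, which is built from the super Jack polynomials of \cite{koo,sv}.

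\subsection{Relations with earlier work}

The proof in \cite[Section 4]{dl} has three stages. The undeformed system is first solved in infinitely many variables, by passing to elementary symmetric functions and invoking Yan's theorem. The solution is next carried to the deformed system by intertwining non-symmetric operators. Uniqueness in finitely many variables is then derived from a binomial formula for super Jack polynomials and a nested induction over partitions. Analyticity is proved separately, by estimating these polynomials. We know of no other proof for the deformed system.

More is known when $m=0$. G\"orlach, Lehn and Sattelberger \cite[Section 5]{gls} used initial monomials to remove the symmetry hypothesis from Muirhead's theorem for ${}_1F_1$. Chen and Sahi \cite[Theorem C]{cs} characterized the Jack series ${}_pF_q$, for generic parameters, by a single equation built from commutators with the Laplace--Beltrami operator; see also \cite{lwyz,machyper}. F.~Liu \cite{liu} obtained systems of Kaneko's type for ${}_pF_q$ from Dunkl operators and non-symmetric Jack polynomials. Finally, averages in $\beta$-ensembles have been computed by combining a sum of Virasoro constraints with the Pieri rule \cite{bks,mo}, and \cite{cwz} treats Selberg averages in this way.

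\subsection{Goals and main results}

We reprove the three main statements of \cite{dl}, keeping their numbering. The deformed system consists of the equations
\begin{multline}\label{pde1}
t_i(1-t_i)F_{t_it_i}+\bigl(c-(a+b+1)t_i\bigr)F_{t_i}-abF\\
+\frac1\alpha\sum_{k\neq i}\frac{t_k}{t_i-t_k}\Bigl((1-t_i)F_{t_i}-(1-t_k)F_{t_k}\Bigr)\\
-\sum_{k}\frac{s_k}{t_i-s_k}\Bigl((1-t_i)F_{t_i}+\frac{1-s_k}{\alpha}F_{s_k}\Bigr)=0
\end{multline}
for $1\leq i\leq n$, and
\begin{multline}\label{pde2}
-\frac1\alpha s_j(1-s_j)F_{s_js_j}+\bigl(c-(a+b-1/\alpha)s_j\bigr)F_{s_j}+\alpha abF\\
-\sum_{k\neq j}\frac{s_k}{s_j-s_k}\Bigl((1-s_j)F_{s_j}-(1-s_k)F_{s_k}\Bigr)\\
+\sum_{k}\frac{t_k}{s_j-t_k}\Bigl(\frac{1-s_j}{\alpha}F_{s_j}+(1-t_k)F_{t_k}\Bigr)=0
\end{multline}
for $1\leq j\leq m$. Subscripts on $F$ denote partial derivatives. A \emph{formal solution} is a formal power series in $(t,s)$ that satisfies the equations once denominators are cleared. The \emph{cancellation condition} is
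\begin{equation}\label{cancel}
\Bigl(F_{t_i}+\frac1\alpha F_{s_j}\Bigr)\Big|_{t_i=s_j}=0\qquad\text{for all } i,j.
\end{equation}

\begin{theorem}\label{thmint}
The integral $S_N(t;s)$ satisfies \eqref{pde1}--\eqref{cancel} with
\begin{equation}\label{param}
\alpha=\lambda,\quad a=-N,\quad b=1-N-\frac{1+\lambda_1}{\lambda},\quad c=2-2N-\frac{2+\lambda_1+\lambda_2}{\lambda}.
\end{equation}
\end{theorem}

The series $\SF$ is defined in \eqref{series} below. Write
\[
\gamma(i,j)=j-1-\frac{i-1}{\alpha}
\]
for the content of the box $(i,j)$. The denominators of the series are nonzero exactly when
\begin{equation}\label{hyp}
c+\gamma(i,j)\neq0\qquad\text{for all $i,j\geq1$ with $i\leq n$ or $j\leq m$.}
\end{equation}

\begin{theorem}\label{main}
Let $\alpha\in\C\setminus\Q_{\leq0}$ and $a,b,c\in\C$, and assume \eqref{hyp}. Then $\SF^{(\alpha)}(a,b;c;t;s)$ is a formal solution of \eqref{pde1}--\eqref{pde2}, and it is the only one with constant term $1$. Moreover,
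\begin{enumerate}
\item it is symmetric in $t$ and symmetric in $s$;
\item it converges to an analytic function in the polydisc $|t_i|,|s_j|<1$;
\item it satisfies \eqref{cancel}.
\end{enumerate}
In particular, it is the unique solution that has properties \textup{(1)} and \textup{(3)} and is analytic at the origin with value $1$.
\end{theorem}

The last sentence is the main theorem of \cite{dl}, where convergence is obtained for $\alpha>0$ near the origin.

\begin{coro}\label{cor}
With the parameters \eqref{param} and for $|t_i|,|s_j|<1$,
\[
S_N(t;s)=S_N(0;0)\;\SF^{(\lambda)}(a,b;c;t;s).
\]
Here the terms of \eqref{series} with $\kappa_1>N$, whose numerators vanish, are omitted.
\end{coro}

We reverse the logical order of \cite{dl} and prove the corollary before Theorem~\ref{main}. The integral solves the deformed system for all $n$ and $m$ (Section~\ref{secsystem}). It depends on $(t,s)$ only through deformed power sums, so it can be identified with the series by a short computation at $m=0$ (Section~\ref{secseries}). The parameters \eqref{param} are Zariski dense, so the series solves the system for all parameters. Uniqueness (Section~\ref{secmain}) and convergence (Appendix~\ref{app}) come from the equations alone.

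Thus no operator acts in infinitely many variables, and the action of a deformed operator on a super Jack polynomial is never computed. We do not use the theorem of Kaneko and Yan, generalized binomial coefficients, or Kadell's integral, on which the second proof of the corollary in \cite[Theorem 5.4]{dl} rests. What we quote about Jack polynomials is stated in Sections~\ref{secjack} and~\ref{secsuper}.

The separate tools have precedents. The integration by parts is of Aomoto--Kaneko type and merges the three used in \cite[Section 2]{dl}. Lemma~\ref{lemjack} is essentially the ${}_2F_1$ case of \cite[Theorem C]{cs}. We prove it by Macdonald's device of applying commutators to $e^{p_1}$ \cite{machyper}, and use it in the spirit of \cite{bks,cwz,mo}. Interpolation in $N$ is familiar from matrix models. Proposition~\ref{unique} carries the idea of \cite{gls} over to the deformed system. Our contribution is to show that these tools together give the whole deformed theorem.

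\section{The deformed holonomic system}\label{secsystem}

\subsection{Graded notation}

As in \cite{dl}, let $w=(t_1,\dots,t_n,s_1,\dots,s_m)$, and let $\rho_i=1$ for $i\leq n$ and $\rho_i=-1/\alpha$ for $i>n$. In both cases,
\begin{equation}\label{rho}
\alpha\rho_i=\alpha-1+1/\rho_i .
\end{equation}
Put $\partial_i=\partial/\partial w_i$. Multiplied by $\rho_i$, the $i$th equation of \eqref{pde1}--\eqref{pde2} becomes $\cL_iF=0$, where
\begin{multline*}
\cL_i=w_i(1-w_i)\rho_i^2\partial_i^2+\bigl(c-(a+b+\rho_i)w_i\bigr)\rho_i\partial_i-ab\\
+\sum_{j\neq i}\frac{w_j\bigl((1-w_i)\rho_i\partial_i-(1-w_j)\rho_j\partial_j\bigr)}{\alpha\rho_j(w_i-w_j)}.
\end{multline*}
Let $\delta_i=\rho_iw_i\partial_i$, so that $\rho_i^2w_i^2\partial_i^2=\delta_i(\delta_i-\rho_i)$. Then $w_i\cL_i=A_i-B_i$, with
\begin{align}
A_i&=\delta_i(\delta_i+c-\rho_i)+\sum_{j\neq i}\frac{w_j\delta_i-w_i\delta_j}{\alpha\rho_j(w_i-w_j)},\label{A}\\
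B_i&=w_i(\delta_i+a)(\delta_i+b)+\sum_{j\neq i}\frac{w_iw_j(\delta_i-\delta_j)}{\alpha\rho_j(w_i-w_j)}.\label{B}
\end{align}
In these fractions the derivatives act first. The operator $A_i$ preserves degrees, and $B_i$ raises them by one. We also write $E=\sum_iw_i\partial_i$ and $\Delta=\prod_{i<j}(w_i-w_j)$.

\subsection{System for $S_N(t;s)$}

\begin{proof}[Proof of Theorem \ref{thmint}]
The integral is a polynomial in $t$, so we may assume that no $w_j$ lies in $[1,\infty)$. The integrand is $\Pi D$, where $\Pi=\prod_{j,k}(1-w_jx_k)^{1/\rho_j}$ is smooth on the closed cube. We may therefore differentiate in $w$ under the integral sign. We have
\[
\rho_j\partial_j\Pi=-U_j\Pi,\qquad U_j=\sum_k\frac{x_k}{1-w_jx_k},
\]
which gives \eqref{cancel}.

Fix $i$ and write $z=w_i$ and $U=U_i$. Set
\begin{gather*}
u(x)=\frac{x}{1-zx},\qquad g(x)=(1-x)u(x),\qquad V=\sum_ku(x_k)^2,\\
T=\sum_{j\neq i}\frac{w_j}{\rho_j}\,\frac{(1-z)U-(1-w_j)U_j}{z-w_j}.
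\end{gather*}
Since $\rho_i^2\partial_i^2\Pi=(U^2-\rho_iV)\Pi$, we get
\begin{equation}\label{LPi}
-\alpha\,\frac{\cL_i\Pi}{\Pi}=\alpha ab+\alpha\bigl(c-(a+b+\rho_i)z\bigr)U-\alpha z(1-z)(U^2-\rho_iV)+T.
\end{equation}
We claim that
\begin{equation}\label{div}
\sum_k\frac{\partial}{\partial x_k}\bigl(g(x_k)\,\Pi D\bigr)=-\alpha D\,\cL_i\Pi .
\end{equation}
To see this, use the two rational identities
\begin{align*}
\frac{g(x)-g(y)}{x-y}&=1-(1-z)\bigl(u(x)+u(y)\bigr)-z(1-z)u(x)u(y),\\
-\frac{g(x)}{1-vx}&=\frac1{z-v}\Bigl(\frac{(1-z)x}{1-zx}-\frac{(1-v)x}{1-vx}\Bigr),
\end{align*}
including their cases $y=0$, $y\to x$ and $v\to z$. They give
\begin{align*}
\sum_kg'(x_k)&=N-2(1-z)U-z(1-z)V,\\
\sum_kg(x_k)\frac{\partial\log D}{\partial x_k}&=\lambda_1\bigl(N-(1-z)U\bigr)-\lambda_2U\\
&\quad+\lambda(N-1)\bigl(N-2(1-z)U\bigr)-\lambda z(1-z)(U^2-V),\\
\sum_kg(x_k)\frac{\partial\log \Pi}{\partial x_k}&=T-\frac{z}{\rho_i}\bigl(U-(1-z)V\bigr).
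\end{align*}
The sum of the three right-hand sides is
\begin{multline*}
N\bigl(1+\lambda_1+\lambda(N-1)\bigr)-\bigl(2+\lambda_1+\lambda_2+2\lambda(N-1)\bigr)U\\
+\bigl(2+\lambda_1+2\lambda(N-1)-1/\rho_i\bigr)zU\\
-z(1-z)\bigl(\lambda U^2-(\lambda-1+1/\rho_i)V\bigr)+T .
\end{multline*}
By \eqref{param} and \eqref{rho}, this agrees term by term with \eqref{LPi}. This proves \eqref{div}.

As a function of $x_k$, the product $g(x_k)\Pi D$ is a smooth function times
\[
x_k^{1+\lambda_1}(1-x_k)^{1+\lambda_2}\prod_{l\neq k}|x_k-x_l|^{2\lambda},
\]
and all these exponents have positive real part. So it is absolutely continuous in $x_k$, it vanishes at $x_k=0$ and $x_k=1$, and its $x_k$-derivative is integrable over the cube. Integrating \eqref{div} gives $\cL_iS_N=0$.
\end{proof}

\section{Super Jack polynomials and the hypergeometric series}\label{secseries}

From now on, $\alpha\in\C\setminus\Q_{\leq0}$.

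\subsection{Jack symmetric functions}\label{secjack}

For a partition $\kappa$ with conjugate $\kappa'$, put
\begin{gather*}
e_\kappa=\sum_{(i,j)\in\kappa}\gamma(i,j),\qquad
[a]_\kappa=\prod_{(i,j)\in\kappa}\bigl(a+\gamma(i,j)\bigr),\\
h_\kappa=\prod_{(i,j)\in\kappa}\Bigl(1+\kappa_i-j+\frac{\kappa'_j-i}{\alpha}\Bigr).
\end{gather*}
Let $\Lambda=\C[p_1,p_2,\dots]$ be the algebra of symmetric functions, where $p_k$ is the $k$th power sum. Let $P_\kappa\in\Lambda$ be the monic Jack function. Its coefficients are rational in $\alpha$, with poles only in $\Q_{\leq0}$. Set $C_\kappa=P_\kappa/h_\kappa$. We use three standard facts \cite[Chapter VI]{macdonald}, \cite{stanley}.

\begin{itemize}
\item[(J1)] In $n$ variables, the $C_\kappa$ with at most $n$ parts form a basis of the symmetric polynomials, and the others vanish. They satisfy $\cH C_\kappa=e_\kappa C_\kappa$, where
\[
\cH=\frac12\sum_it_i^2\partial_i^2+\frac1{2\alpha}\sum_{i\neq j}q_{ij}(\partial_i-\partial_j),\qquad q_{ij}=\frac{t_it_j}{t_i-t_j}.
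\]
\item[(J2)] $p_1C_\mu=\sum_\kappa\psi_{\kappa\mu}C_\kappa$, where $\psi_{\kappa\mu}=0$ unless $\kappa$ is $\mu$ with one box added. The values of the $\psi_{\kappa\mu}$ will not be needed.
\item[(J3)] $\sum_\kappa C_\kappa=e^{p_1}$.
\end{itemize}

\subsection{Super hypergeometric series}\label{secsuper}

Let $\varphi_{n,m}:\Lambda\to\C[t,s]$ be the homomorphism defined by
\[
\varphi_{n,m}(p_k)=\sum_it_i^k-\alpha\sum_js_j^k=\sum_i w_i^k/\rho_i .
\]
We apply it to formal series degree by degree. The super Jack polynomials are $\SP_\kappa=\varphi_{n,m}(P_\kappa)$, and
\begin{equation}\label{series}
\SF^{(\alpha)}(a,b;c;t;s)=\sum_{d\geq0}\,\sum_{|\kappa|=d}\frac{[a]_\kappa[b]_\kappa}{[c]_\kappa}\,\frac{\SP_\kappa(t;s)}{h_\kappa}.
\end{equation}
Terms with $\kappa_{n+1}>m$ are omitted, because $\SP_\kappa=0$ for them \cite[Theorem 2]{sv}. This fact serves only to make sense of \eqref{series} under \eqref{hyp}. It is not needed if all $[c]_\kappa$ are nonzero, as the definition of the series in \cite{dl} requires.

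\subsection{Evaluation of the integral}

\begin{lemma}\label{lemjack}
Let $m=0$ and $c\notin\Q(\alpha)$. Every symmetric formal solution $F$ of \eqref{pde1} satisfies
\[
F=F(0)\sum_\kappa\frac{[a]_\kappa[b]_\kappa}{[c]_\kappa}\,C_\kappa(t).
\]
\end{lemma}

\begin{proof}
Let $X=[\cH,p_1]=\sum_it_i^2\partial_i$. This vector field annihilates $1/q_{ij}=1/t_j-1/t_i$, so it commutes with $q_{ij}$. Also $[\tfrac12t_i^2\partial_i^2,X]=t_i\delta_i^2$ and $[\partial_i,X]=2\delta_i$. Hence
\[
[\cH,X]=\sum_it_i\delta_i^2+\frac1\alpha\sum_{i\neq j}q_{ij}(\delta_i-\delta_j).
\]
By \eqref{A} and \eqref{B}, the sum of the equations $A_iF=B_iF$ is therefore
\begin{equation}\label{sumF}
(2\cH+cE)F=\bigl([\cH,X]+(a+b)X+ab\,p_1\bigr)F.
\end{equation}
We compare it with the identity
\begin{equation}\label{sumexp}
(2\cH+cE)e^{p_1}=(X+c\,p_1)e^{p_1},
\end{equation}
both sides of which equal $(p_2+c\,p_1)e^{p_1}$.

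Let $\gamma_{\kappa\mu}=e_\kappa-e_\mu$. When $\psi_{\kappa\mu}\neq0$, this is the content of the added box. By (J1) and (J2), the operators $p_1$, $X$ and $[\cH,X]$ have matrices $\psi_{\kappa\mu}$, $\gamma_{\kappa\mu}\psi_{\kappa\mu}$ and $\gamma_{\kappa\mu}^2\psi_{\kappa\mu}$ in the basis $C_\kappa$. Write $F=\sum f_\kappa C_\kappa$ in this basis. By (J3), the coefficients of $C_\kappa$ in \eqref{sumF} and \eqref{sumexp} give
\begin{align*}
(2e_\kappa+c|\kappa|)f_\kappa&=\sum_\mu\psi_{\kappa\mu}(a+\gamma_{\kappa\mu})(b+\gamma_{\kappa\mu})f_\mu,\\
2e_\kappa+c|\kappa|&=\sum_\mu\psi_{\kappa\mu}(c+\gamma_{\kappa\mu}).
\end{align*}
Since $c\notin\Q(\alpha)$, we have $2e_\kappa+c|\kappa|\neq0$ for $\kappa\neq\emptyset$. So the first relation determines every $f_\kappa$ from $f_\emptyset=F(0)$. The second relation, multiplied by $[a]_\kappa[b]_\kappa/[c]_\kappa$, says that the numbers $[a]_\kappa[b]_\kappa/[c]_\kappa$ satisfy the first.
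\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the unit polydisc,
\[
\Pi=\exp\Bigl(-\sum_{k\geq1}\frac{x_1^k+\dots+x_N^k}{k}\,\varphi_{n,m}(p_k)\Bigr).
\]
Integrating degree by degree, we see that the Taylor series of $S_N(t;s)$ is $\varphi_{n,m}(I)$. Here $I$ is a series with homogeneous components in $\Lambda$, and it does not depend on $n$ or $m$.

Suppose first that $c\notin\Q(\alpha)$. By Theorem~\ref{thmint} and Lemma~\ref{lemjack}, the identity
\[
I=S_N(0;0)\sum_\kappa\frac{[a]_\kappa[b]_\kappa}{[c]_\kappa}\,C_\kappa
\]
holds after applying $\varphi_{n,0}$, for every $n$. As $\varphi_{n,0}$ is injective in degrees at most $n$, the identity itself holds. Applying $\varphi_{n,m}$ gives the corollary as an equality of power series.

This excludes only countably many values of $\lambda_2$. Each Taylor coefficient of the integral is continuous in $\lambda_2$. So is each coefficient of the series, because for $j\leq N$ the number
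\[
\lambda\bigl(c+\gamma(i,j)\bigr)=-\lambda(2N-1-j)-(\lambda_1+\lambda_2+i+1)
\]
has negative real part. The equality therefore holds for all $\lambda_2$. Finally, $S_N(t;s)$ is analytic in the unit polydisc, so it equals its Taylor series there.
\end{proof}

\section{Existence and uniqueness}\label{secmain}

Throughout this section we assume \eqref{hyp}.

\subsection{Existence}

\begin{proposition}\label{exist}
The series \eqref{series} is a formal solution of \eqref{pde1}--\eqref{pde2}.
\end{proposition}

\begin{proof}
Consider the coefficient of a fixed monomial in $\Delta\,\cL_i\,\SF$. Only finitely many partitions contribute to it. It is thus a rational function of $(\alpha,a,b,c)$, regular wherever $\alpha\notin\Q_{\leq0}$ and \eqref{hyp} holds. Let $Q(\alpha,a,b,c)$ be its numerator.

All real parameters with
\[
\alpha>0,\qquad a\in\{-1,-2,\dots\},\qquad b<a+1,\qquad c<a+b+1,\quad c\notin\Q(\alpha)
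\]
are of the form \eqref{param}. Indeed, take $1+\lambda_1=\alpha(a+1-b)$ and $1+\lambda_2=\alpha(a+b+1-c)$. By Theorem~\ref{thmint} and Corollary~\ref{cor}, the polynomial $Q$ vanishes at these points. Each of $\alpha,a,b,c$ takes infinitely many values when the preceding ones are fixed. Hence $Q=0$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{unique}
A formal solution $F$ of \eqref{pde1}--\eqref{pde2} with $F(0)=0$ is zero.
\end{proposition}

\begin{proof}
Suppose not, and let $f$ be the nonzero homogeneous component of $F$ of lowest degree $d\geq1$. Since $B_i$ raises degrees, $A_if=0$ for all $i$. Let $w^\nu$ be the lexicographically largest monomial of $f$. We may assume that its coefficient is $1$. Let $i$ be the last index with $\nu_i>0$.

Put $w_j=R^{(d+1)^{n+m-j}}$ and let $R\to\infty$. Then $w_k/w_j\to0$ for $j<k$, and $w^\nu$ dominates every other monomial of $f$. Consequently $w^{-\nu}\delta_j^kf\to(\rho_j\nu_j)^k$ for $k=1,2$, and
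\[
w^{-\nu}\,\frac{w_j\delta_if-w_i\delta_jf}{w_i-w_j}\longrightarrow
\begin{cases}-\rho_i\nu_i,&j<i,\\ -\rho_j\nu_j=0,&j>i.\end{cases}
\]
By \eqref{A}, the equation $w^{-\nu}A_if=0$ becomes in the limit
\[
\rho_i\nu_i\Bigl(c+\rho_i(\nu_i-1)-\sum_{j<i}\frac1{\alpha\rho_j}\Bigr)=0.
\]
The bracket equals $c+\gamma(i,\nu_i)$ if $i\leq n$, and $c+\gamma(n+\nu_i,\,i-n)$ if $i>n$. Both cases contradict \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The series has constant term $1$ and is a formal solution by Proposition~\ref{exist}. Proposition~\ref{unique}, applied to a difference of two solutions, shows that it is the only such series.

Its homogeneous components are polynomials in the $\varphi_{n,m}(p_k)$, which gives (1). Since $\rho_i\partial_i\varphi_{n,m}(p_k)=kw_i^{k-1}$, the derivation $\rho_i\partial_i-\rho_j\partial_j$ maps each component to a multiple of $w_i-w_j$, which gives (3). Property (2) is Proposition~\ref{conv} below. The last assertion follows because the Taylor series of an analytic solution is a formal solution.
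\end{proof}

\appendix

\section{Convergence of formal solutions}\label{app}

We pass to a first-order system for the square-free derivatives, as is done for Muirhead's equations in \cite{hntt}. We then use the classical estimate at a regular singular point.

\begin{proposition}\label{conv}
Every formal solution $F$ of \eqref{pde1}--\eqref{pde2} converges absolutely in the unit polydisc.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the algebra generated by all $w_i$, $1/(1-w_i)$ and $w_i/(w_i-w_j)$. It is stable under each $\delta_k$. Dividing $A_iF=B_iF$ by $1-w_i$ gives
\[
\delta_i^2F\in\mathcal RF+\sum_j\mathcal R\,\delta_jF .
\]
By the Leibniz rule and induction on the order, every $\delta_{i_1}\cdots\delta_{i_k}F$ is an $\mathcal R$-linear combination of the series $\bigl(\prod_{j\in J}\delta_j\bigr)F$ with $J\subseteq\{1,\dots,n+m\}$. The vector $Y$ of these series therefore satisfies $EY=MY$ for some matrix $M$ over $\mathcal R$. Expand $Y=\sum_{d\geq0}Y_d$ and $M=\sum_{k\geq0}M_k$ into homogeneous components, those of $M$ being rational functions. Then
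\begin{equation}\label{rec}
d\,Y_d=\sum_{k=0}^dM_kY_{d-k}.
\end{equation}

Choose distinct radii $r_i\in(0,1)$, and let $\mathbb T$ be the torus $|w_i|=r_i$. For $w\in\mathbb T$, the matrix $M(\tau w)=\sum_k\tau^kM_k(w)$ is holomorphic in $|\tau|\leq1$. Its norm there is bounded by a constant $K$ independent of $w$. By Cauchy's inequality, $\|M_k\|\leq K$ on $\mathbb T$.

Put $\sigma_d=\sum_{k\leq d}\max_{\mathbb T}\|Y_k\|$, using the maximum norm on vectors. From \eqref{rec} we get $d(\sigma_d-\sigma_{d-1})\leq K\sigma_d$, that is,
\[
\sigma_d\leq\frac{\sigma_{d-1}}{1-K/d}\qquad(d>K).
\]
Hence $\limsup\sigma_d^{1/d}\leq1$. Since $F$ is a component of $Y$, Cauchy's inequality on $\mathbb T$ bounds the coefficient of $w^\nu$ in $F$ by $\sigma_{|\nu|}r^{-\nu}$. So $F$ converges absolutely for $|w_i|<r_i$, and the $r_i$ can be taken arbitrarily close to $1$.
\end{proof}

\end{document}
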